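\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pic}{Pic}

\title{K-stability of index-one Fano hypersurfaces in quadrics\\ via tangent hyperplanes}
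\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hu's theorem that a smooth complete intersection $X\subset\PP^{n+2}$ of type $(2,n)$ is K-stable for every $n\geq 2$. For $n\geq 3$ we obtain the stronger statement $\delta(X)\geq\frac{n+1}{n}$. Two hyperplanes tangent to $X$ at a point force an Okounkov body to contain a large simplex, and the Brunn--Minkowski inequality then bounds its barycenter. The argument is the same at every point and does not use the Abban--Zhuang method.
\end{abstract}

\section{Introduction}

K-stability governs both the moduli theory of Fano varieties and the existence of K\"ahler--Einstein metrics on them. By \cite{FO18,BJ20,LXZ22}, a Fano variety $X$ is K-stable exactly when its stability threshold $\delta(X)$ exceeds $1$. This number is an infimum over all divisors over $X$, so it can be hard to estimate even when the equations of $X$ are simple.

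For smooth hypersurfaces of degree at least three, K-stability was proved in Fano index one by Fujita \cite{Fuj19}. Abban and Zhuang proved it in index two \cite{AZ22}, and whenever the dimension is at least the cube of the index \cite{AZ23}. In codimension $r\geq2$, a general Fano complete intersection is K-stable \cite{CDG26}, but less is known about all smooth members of a family. In index one, Zhuang \cite{Zhu20} treated the dimensions $n\geq 10r$, the dimensions $n\geq 12$ when $r=2$, and the threefolds of type $(2,3)$. Hu \cite{Hu26} recently settled type $(2,n)$ in all dimensions. We reprove that result and add an explicit bound.

\begin{maintheorem}\label{thm:A}
Let $n\geq 2$, and let $X\subset\PP^{n+2}$ be a smooth complete intersection of a quadric and a hypersurface of degree $n$. Then $X$ is K-stable. If $n\geq 3$, then $\delta(X)\geq\frac{n+1}{n}$.
\end{maintheorem}

The case $n=2$ is the classical one of quartic del Pezzo surfaces, and we quote it, as \cite{Hu26} does. For $n\geq3$, the proof in \cite{Hu26} starts from a criterion of \cite{AZ22}, which asks for one estimate along every curve and another for the blowup of every point. The curves fall into three cases. They are handled by refining multigraded linear series along flags, and by developing a theory of stability thresholds along several points. We replace all of this with one local inequality.

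\begin{maintheorem}\label{thm:B}
Let $X\subset\PP^N$ be a smooth projective variety of dimension $n$ and degree $d$, with hyperplane class $H$. Let $x\in X$ and $1\leq r\leq n$. Suppose that there are $r$ hyperplane sections of $X$, each of multiplicity at least two at $x$, whose intersection has dimension $n-r$ at $x$. Then
\[
\delta_x(X;H)\geq\frac{2^{r-1}(n+1)}{d}.
\]
\end{maintheorem}

In the setting of Theorem \ref{thm:A} with $n\geq 3$, the Lefschetz theorem gives the hypothesis with $r=2$ at every point. To prove Theorem \ref{thm:B}, we expand sections as power series at $x$ and record their initial monomials. Semicontinuity of log canonical thresholds bounds $\delta_x$ in terms of the barycenter of the resulting convex body. The tangent hyperplanes place a simplex inside this body, and the Brunn--Minkowski inequality bounds the barycenter in terms of the simplex. Beyond the basic properties of $\delta$, these three classical theorems are the only substantial inputs.

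The closest earlier result is the inequality $\delta_x(X;H)\geq\frac{n+1}{d}\,\varepsilon_x(H|_S)$ of Abban and Zhuang \cite[Theorem A]{AZ23}, where $S$ is a surface section through $x$ and $\varepsilon_x$ is the Seshadri constant. Our two tangent hyperplanes give $\varepsilon_x(H|_S)\geq2$ for general $S$, so the bound in Theorem \ref{thm:A} could also be deduced from that inequality. Its proof, however, rests on adjunction for multigraded linear series, restricted volumes, Zariski decompositions and an induction on the dimension. We use neither the inequality nor these tools.

Several of our steps adapt known ideas. Fujita \cite[Theorem 11.15 and Corollary 11.16]{Fuj23} proved the barycenter bound for Okounkov bodies of flags, and \cite[\S6]{CFST26} uses it to recover the surface case of the inequality above. Lowest-order or initial terms of bases are used to estimate $\delta$ in \cite{PW18}, \cite[\S7]{BJ20} and \cite[\S5]{CR26}, and bases adapted to two filtrations are central to \cite{AZ22}. Lemma \ref{lem:convex} is a convex-geometric form of \cite[Lemmas 3.4 and 3.5]{AZ23}. The link between jets and simplices in Okounkov bodies is studied in \cite{KL17,FL25}, and intersecting tangent divisors is familiar from Pukhlikov's work on birational rigidity \cite{Puk98}. Our contribution is the choice of a weighted monomial order for which the simplex can be read off directly in the local ring of $X$ (Lemma \ref{lem:simplex}), so that no passage to lower dimension is needed.

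Together with \cite{CDS15,Tia15}, Theorem \ref{thm:A} recovers the analytic statement in \cite{Hu26}.

\begin{maincorollary}
Each variety $X$ in Theorem \ref{thm:A} carries a K\"ahler--Einstein metric.
\end{maincorollary}

\section{Preliminaries}

This section fixes notation and proves three standard facts about initial monomials.

\subsection{Basic Notions}

The ground field is $\mathbb{C}$, varieties are irreducible, and $\N=\Z_{\geq0}$. Throughout, $X\subset\PP^N$ is a smooth projective variety of dimension $n$ and degree $d$, with hyperplane class $H$. We put
\[
N_m=h^0(X,mH)=\frac{d}{n!}\,m^n+O(m^{n-1}).
\]
A prime divisor $E$ over $X$ has center $C_X(E)$ and log discrepancy $A_X(E)$.

\begin{definition}
For a prime divisor $E$ over $X$, set
\[
S_m(H;E)=\frac{1}{mN_m}\max\sum_{j=1}^{N_m}\ord_E(s_j),\qquad S(H;E)=\lim_{m\to\infty}S_m(H;E),
\]
where the maximum is over all bases $s_1,\dots,s_{N_m}$ of $H^0(X,mH)$. The limit exists by \cite[\S3]{BJ20}. The \emph{local stability threshold} at a closed point $x$ and the \emph{stability threshold} are
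\[
\delta_x(X;H)=\inf_{E:\ x\in C_X(E)}\frac{A_X(E)}{S(H;E)},\qquad \delta(X;H)=\inf_{x\in X}\delta_x(X;H).
\]
If $-K_X\sim H$, we abbreviate $\delta(X;H)$ to $\delta(X)$.
\end{definition}

\begin{theorem}[\cite{FO18,BJ20}]\label{thm:delta}
If $-K_X\sim H$ and $\delta(X)>1$, then $X$ is uniformly K-stable, and in particular K-stable.
\end{theorem}

For a nonzero function $f$ that is regular and vanishes at $x$, let $\lct_x(f)$ be its log canonical threshold at $x$. By definition,
\begin{equation}\label{eq:lct}
\ord_E(f)\leq\frac{A_X(E)}{\lct_x(f)}\qquad\text{whenever }x\in C_X(E).
\end{equation}
The threshold is also the supremum of those $c$ for which $|f|^{-2c}$ is integrable near $x$, so it makes sense for holomorphic germs. A nonconstant monomial $z_1^{a_1}\cdots z_n^{a_n}$ has threshold $1/\max_ia_i$ at the origin.

\begin{theorem}[{Varchenko; see \cite[Theorems 0.2 and 3.1]{DK01}}]\label{thm:semi}
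Let $f_s(z)$ be holomorphic in $(z,s)$ near the origin of $\mathbb{C}^n\times\mathbb{C}$, with $f_0\not\equiv0$. Then $\lct_0(f_0)\leq\liminf_{s\to0}\lct_0(f_s)$.
\end{theorem}

Finally, the Brunn--Minkowski inequality says that nonempty compact convex sets $K,K'\subset\R^n$ satisfy $\vol(K+K')^{1/n}\geq\vol(K)^{1/n}+\vol(K')^{1/n}$.

\subsection{Initial Monomials}\label{sec:initial}

Fix a closed point $x\in X$, with local ring $(\cO,\fm)$, and a linear form $s_0$ that does not vanish at $x$. Put
\[
V_m=s_0^{-m}H^0(X,mH)\subset\cO .
\]
Then $1\in V_1$ and $V_mV_k\subseteq V_{m+k}$, and $V_1\cap\fm$ generates $\fm$.

Choose local coordinates $z_1,\dots,z_n\in V_1\cap\fm$ and a weight vector $w\in\Z_{>0}^n$. The \emph{weight} of a monomial $z^a$ is $w\cdot a$. Order the exponents $a\in\N^n$ by comparing the vectors $(w\cdot a,a_1,\dots,a_n)$ lexicographically. For $0\neq f\in\cO$, let $\nu(f)$ be the least exponent in the Taylor series of $f$. Then $\nu(fg)=\nu(f)+\nu(g)$. We write $\Gamma_m=\nu(V_m\setminus\{0\})$.

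\begin{lemma}\label{lem:lct}
If $0\neq f\in\fm$ and $\nu(f)=a$, then $\lct_x(f)\geq1/\max_ia_i$.
\end{lemma}

\begin{proof}
Let $g$ be a nonzero convergent power series and let $u\in\N^n$. Let $\rho$ be the least value of $u\cdot\gamma$ on the exponents $\gamma$ of $g$, and put
\[
g_s(z)=s^{-\rho}g(s^{u_1}z_1,\dots,s^{u_n}z_n).
\]
This is holomorphic near the origin, and $g_0$ is the sum of the terms of $g$ with $u\cdot\gamma=\rho$. For $s\neq0$ we have $\lct_0(g_s)=\lct_0(g)$, so Theorem \ref{thm:semi} gives $\lct_0(g)\geq\lct_0(g_0)$. Starting from $f$, apply the operation $g\mapsto g_0$ with $u=w$, and then with the standard basis vectors $u=e_1,\dots,e_n$ in turn. What remains is a nonzero scalar multiple of $z^a$.
\end{proof}

\begin{lemma}\label{lem:basis}
Let $E$ be a prime divisor over $X$ with $x\in C_X(E)$. Then $V_m$ has a basis $f_1,\dots,f_{N_m}$ such that $\sum_j\ord_E(f_j)=mN_mS_m(H;E)$ and the $\nu(f_j)$ list $\Gamma_m$ without repetition. In particular, $\#\Gamma_m=N_m$.
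\end{lemma}

\begin{proof}
Take a basis attaining the maximum that defines $S_m(H;E)$, ordered so that the numbers $v_j=\ord_E(f_j)$ are non-increasing. We modify $f_2,f_3,\dots$ in turn. As long as $\nu(f_j)=\nu(f_i)$ for some $i<j$, subtract from $f_j$ the scalar multiple of $f_i$ that cancels its initial term. Each subtraction increases $\nu(f_j)$, so there are at most $j-1$ of them. The inequality $\ord_E(f_j)\geq v_j$ is preserved because $v_i\geq v_j$. The new basis therefore still attains the maximum, and its initial exponents are distinct. Any nonzero linear combination of its members has one of these as its initial exponent.
\end{proof}

Put $P_m=\frac1m\conv(\Gamma_m)$. Taking powers shows that $P_m\subseteq P_{km}$. Hence the \emph{Okounkov body}
\[
\Delta=\overline{\bigcup\nolimits_{m\geq1}P_m}\subseteq\R^n_{\geq0}
\]
is the closure of the increasing union of the convex sets $P_{m!}$. The next lemma is a case of the volume formula of \cite{LM09,KK12}. We include the counting argument, which is short here.

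\begin{lemma}\label{lem:volume}
The set $\Delta$ is compact and convex, and $\vol(\Delta)=d/n!$.
\end{lemma}

\begin{proof}
Fix $m$, and let $c$ be the sum of all coordinates of all elements of $\Gamma_m$. A lattice point $a\in kmP_m$ can be written as $\sum_{\gamma\in\Gamma_m}t_\gamma\gamma$ with $t_\gamma\geq0$ and $\sum t_\gamma=k$. The remainder $a'=a-\sum\lfloor t_\gamma\rfloor\gamma$ lies in $\N^n$ and has coordinate sum at most $c$. Thus $z^{a'}\in V_c$, and $a\in\Gamma_{km+c}$. So $kmP_m$ has at most $N_{km+c}$ lattice points, and letting $k\to\infty$ gives $\vol(P_m)\leq d/n!$.

It follows that $\vol(\Delta)\leq d/n!$. The convex set $\Delta$ contains $0,e_1,\dots,e_n$ and has finite volume, so it is bounded. The reverse inequality holds because $m\Delta$ contains the $N_m$ lattice points of $\Gamma_m$.
\end{proof}

\section{Estimate of Local Stability Threshold}

We keep the notation of Subsection \ref{sec:initial}. We first reduce the estimate of $\delta_x(X;H)$ to finding a simplex in $\Delta$, and then choose the coordinates and weights that provide one.

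\subsection{Stability Threshold and the Barycenter}

Let $(b_1,\dots,b_n)$ be the barycenter of $\Delta$.

\begin{proposition}\label{prop:barycenter}
We have $\delta_x(X;H)\geq1/\max_ib_i$.
\end{proposition}

\begin{proof}
Let $E$ be a prime divisor over $X$ with $x\in C_X(E)$, and let $f$ be the product of the basis in Lemma \ref{lem:basis}. Then $\nu(f)=\sum_{a\in\Gamma_m}a$. By \eqref{eq:lct} and Lemma \ref{lem:lct},
\[
S_m(H;E)=\frac{\ord_E(f)}{mN_m}
\leq A_X(E)\max_i\frac{1}{mN_m}\sum_{a\in\Gamma_m}a_i
\leq A_X(E)\max_i\frac{1}{mN_m}\sum_{a\in m\Delta\cap\Z^n}a_i .
\]
The last sum is $m^{n+1}\int_\Delta a_i\,da+o(m^{n+1})$, while $mN_m=m^{n+1}\vol(\Delta)+O(m^n)$ by Lemma \ref{lem:volume}. Letting $m\to\infty$ gives $S(H;E)\leq A_X(E)\max_ib_i$.
\end{proof}

\begin{lemma}\label{lem:convex}
If $\Delta$ contains the simplex $\Sigma=\conv(0,\lambda_1e_1,\dots,\lambda_ne_n)$, where all $\lambda_i>0$, then
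\[
b_i\leq\frac{\lambda_i}{n+1}\cdot\frac{\vol(\Delta)}{\vol(\Sigma)}\qquad(1\leq i\leq n).
\]
\end{lemma}

\begin{proof}
Put $\theta=\vol(\Sigma)/\vol(\Delta)$ and $T=\max_{a\in\Delta}a_i$. By the Brunn--Minkowski inequality, the function
\[
g(t)=\left(\frac{\vol(\Delta\cap\{a_i\geq t\})}{\vol(\Delta)}\right)^{1/n}
\]
is concave on $[0,T]$. Since $\Delta\subseteq\R^n_{\geq0}$, we have $g(0)=1$. For $0\leq t\leq\lambda_i$, the inclusion $\Sigma\cap\{a_i<t\}\subseteq\Delta\cap\{a_i<t\}$ gives
\[
g(t)^n\leq1-\theta\bigl(1-(1-t/\lambda_i)^n\bigr)=1-\frac{n\theta}{\lambda_i}\,t+O(t^2).
\]
So the right derivative of $g$ at $0$ is at most $-\theta/\lambda_i$. By concavity, $0\leq g(t)\leq1-\theta t/\lambda_i$ on $[0,T]$. Hence
\[
b_i=\int_0^Tg(t)^n\,dt\leq\int_0^{\lambda_i/\theta}\Bigl(1-\frac{\theta t}{\lambda_i}\Bigr)^ndt=\frac{\lambda_i}{(n+1)\theta}.\qedhere
\]
\end{proof}

\subsection{A Simplex from Tangent Hyperplanes}

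Assume the hypothesis of Theorem \ref{thm:B}, and let $\ell_1,\dots,\ell_r\in V_1\cap\fm^2$ be equations of the given hyperplane sections. Take $z_1,\dots,z_n$ general in $V_1\cap\fm$. As this space generates $\fm$, they are local coordinates. For the same reason, each of $z_{r+1},\dots,z_n$ in turn cuts down by one the dimension of $\{\ell_1=\dots=\ell_r=0\}$ at $x$. Hence the ideal
\[
I=(\ell_1,\dots,\ell_r,z_{r+1},\dots,z_n)\subset\cO
\]
is $\fm$-primary. We form $\Delta$ using these coordinates and the weights
\[
w_1=\dots=w_r=1,\qquad w_{r+1}=\dots=w_n=2.
\]
Each listed generator of $I$ lies in $V_1$ and involves only monomials of weight at least $2$.

\begin{lemma}\label{lem:simplex}
The body $\Delta$ contains the simplex $\Sigma=\conv(0,2e_1,\dots,2e_r,e_{r+1},\dots,e_n)$.
\end{lemma}

\begin{proof}
Choose $c\geq1$ with $\fm^{c+1}\subseteq I$. Since $V_c$ contains all polynomials in $z_1,\dots,z_n$ of degree at most $c$, we have $\cO=V_c+I$. The ideal $I^k$ is generated by elements of $V_k$, so $I^k\subseteq V_{c+k}+I^{k+1}$. By induction,
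\[
\cO=V_{c+k}+I^{k+1}\qquad\text{for all }k\geq0 .
\]
Let $a$ be a vertex of $\Sigma$, and write $z^{ka}=f+h$ with $f\in V_{c+k}$ and $h\in I^{k+1}$. The monomial $z^{ka}$ has weight at most $2k$, whereas every monomial of $h$ has weight at least $2k+2$. Therefore $\nu(f)=ka$, and $\frac{k}{c+k}\,a\in\Delta$. Letting $k\to\infty$ gives $a\in\Delta$, and the lemma follows by convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The simplex of Lemma \ref{lem:simplex} has volume $2^r/n!$, and each of its lengths $\lambda_i$ is at most $2$. Lemmas \ref{lem:volume} and \ref{lem:convex} give
\[
b_i\leq\frac{2}{n+1}\cdot\frac{d}{2^r}\qquad(1\leq i\leq n).
\]
Now apply Proposition \ref{prop:barycenter}.
\end{proof}

\section{Proof of Theorem A}

It remains to find two suitable hyperplane sections at each point.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Here $d=2n$, and $-K_X\sim H$ by adjunction. If $n=2$, then $X$ is a smooth del Pezzo surface of degree four. Such a surface is K\"ahler--Einstein \cite{TY87} and has finite automorphism group, so it is K-stable. An algebraic proof that $\delta>1$ for every smooth del Pezzo surface of degree at most five is given in \cite{PW18}.

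Let $n\geq3$ and $x\in X$. The embedded tangent space of $X$ at $x$ has codimension two in $\PP^{n+2}$, so it lies in two distinct hyperplanes. As $X$ lies in no hyperplane, they cut out distinct divisors $H_1,H_2\in|H|$, each of multiplicity at least two at $x$. The Lefschetz theorem \cite[\S3.1]{Laz04} gives $\Pic(X)=\Z H$, so every member of $|H|$ is a prime divisor. Hence $H_1\cap H_2$ has pure dimension $n-2$. Theorem \ref{thm:B} with $r=2$ gives
\[
\delta_x(X;H)\geq\frac{2(n+1)}{2n}=\frac{n+1}{n}.
\]
As $x$ is arbitrary, $\delta(X)\geq\frac{n+1}{n}>1$, and $X$ is K-stable by Theorem \ref{thm:delta}.
\end{proof}

\begin{remark}
The quadric entered only through the value of $d$. More generally, let $X\subset\PP^{n+r}$ be a smooth complete intersection of $r\geq2$ hypersurfaces of degree at least two, with $n\geq2r-1$. Then $\delta(X;H)\geq2^{r-1}(n+1)/d$.

Indeed, let $\ell_1,\dots,\ell_r$ be linear forms defining the embedded tangent space at a point, and let $Y_j\subseteq X$ be the subscheme $\ell_1=\dots=\ell_j=0$. Suppose that $j<r$ and $\dim Y_j=n-j$. Since $2j<n$, the Lefschetz theorem shows that $H^{2j}(X,\Z)$ is generated by the $j$-th power of the hyperplane class. So every component of $Y_j$ has degree divisible by $d$. Being a complete intersection of degree $d$, the scheme $Y_j$ is therefore integral. Its homogeneous ideal is generated by its defining equations, and so does not contain $\ell_{j+1}$. Thus $\dim Y_{j+1}=n-j-1$. By induction $\dim Y_r=n-r$, and Theorem \ref{thm:B} applies.

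For example, every smooth fourfold of type $(3,3)$ has $\delta\geq\frac{10}{9}$. Every smooth complete intersection of type $(2,\dots,2,n-r+2)$ with $n\geq2r-1\geq3$ has index one and $\delta\geq\frac{n+1}{n-r+2}$. All of these are K-stable.
\end{remark}

\begin{thebibliography}{CFST26}
\small

\bibitem[AZ22]{AZ22} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi 10 (2022), e15.

\bibitem[AZ23]{AZ23} H.~Abban and Z.~Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. 172 (2023), 1109--1144.

\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020), 107062.

\bibitem[CDG26]{CDG26} L.~Campo, K.~DeVleming and T.~Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

\bibitem[CDS15]{CDS15} X.~Chen, S.~Donaldson and S.~Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds, I--III}, J. Amer. Math. Soc. 28 (2015), 183--278.

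\bibitem[CFST26]{CFST26} L.~Campo, K.~Fujita, T.~Sano and L.~Tasin, \emph{K-stability of Fano weighted hypersurfaces via plt flags and convex geometry}, arXiv:2601.02974.

\bibitem[CR26]{CR26} I.~Cheltsov and J.~Ross, \emph{K-stability of moduli spaces of rank-two bundles over curves}, arXiv:2612.49442.

\bibitem[DK01]{DK01} J.-P.~Demailly and J.~Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 34 (2001), 525--556.

\bibitem[FL25]{FL25} M.~Fulger and V.~Lozovanu, \emph{Infinitesimal successive minima, partial jets and convex geometry}, arXiv:2503.11042.

\bibitem[FO18]{FO18} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. 70 (2018), 511--521.

\bibitem[Fuj19]{Fuj19} K.~Fujita, \emph{K-stability of Fano manifolds with not small alpha invariants}, J. Inst. Math. Jussieu 18 (2019), 519--530.

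\bibitem[Fuj23]{Fuj23} K.~Fujita, \emph{On K-stability for Fano threefolds of rank 3 and degree 28}, Int. Math. Res. Not. (2023), no.~15, 12601--12784.

\bibitem[Hu26]{Hu26} Y.~Hu, \emph{K-stability of a class of smooth Fano complete intersections}, arXiv:2610.03311.

\bibitem[KK12]{KK12} K.~Kaveh and A.~G.~Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012), 925--978.

\bibitem[KL17]{KL17} A.~K\"uronya and V.~Lozovanu, \emph{Infinitesimal Newton--Okounkov bodies and jet separation}, Duke Math. J. 166 (2017), 1349--1376.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[LM09]{LM09} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022), 507--566.

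\bibitem[Puk98]{Puk98} A.~V.~Pukhlikov, \emph{Birational automorphisms of Fano hypersurfaces}, Invent. Math. 134 (1998), 401--426.

\bibitem[PW18]{PW18} J.~Park and J.~Won, \emph{K-stability of smooth del Pezzo surfaces}, Math. Ann. 372 (2018), 1239--1276.

\bibitem[Tia15]{Tia15} G.~Tian, \emph{K-stability and K\"ahler--Einstein metrics}, Comm. Pure Appl. Math. 68 (2015), 1085--1156.

\bibitem[TY87]{TY87} G.~Tian and S.-T.~Yau, \emph{K\"ahler--Einstein metrics on complex surfaces with $c_1>0$}, Comm. Math. Phys. 112 (1987), 175--203.

\bibitem[Zhu20]{Zhu20} Z.~Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of index 1}, Duke Math. J. 169 (2020), 2205--2229.

\end{thebibliography}

\end{document}
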